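\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\HH}{\mathbb H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\dive}{div}

\title[A short proof of Strichartz estimates on the Heisenberg group]
{A short proof of the Strichartz estimates on the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the anisotropic Strichartz estimates of Bahouri,
Barilari and Gallagher for the Schr\"odinger and wave equations on the
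Heisenberg group~$\HH^d$. It rests on one observation: eigenfunctions of two
twisted Laplacians with very different parameters are almost orthogonal,
because only a small part of a circle fits inside a small ball. The argument
does not require the data to be radial. It covers every admissible pair of
exponents except~$(\infty,\infty)$, where the estimates are false.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Strichartz estimates}
Solutions of the free Schr\"odinger equation on~$\R^n$ satisfy
$$
\|u\|_{L^q(\R,L^p(\R^n))}\leq C\|u_0\|_{L^2(\R^n)}\,,\qquad
\frac2q+\frac np=\frac n2\,,\quad q\geq 2\,,\quad (n,q,p)\neq(2,2,\infty)\,.
$$
Strichartz~\cite{St} obtained the case~$p=q$ from a Fourier restriction
theorem, and the general case follows from the decay of solutions in time
(see~\cite{KT}). On~$\HH^d$ there is no such decay: Bahouri, G\'erard and
Xu~\cite{BGX} found solutions which simply travel in the vertical direction.

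Bahouri, Barilari and Gallagher~\cite{BBG} discovered that Strichartz
estimates survive, for radial data, if the norm in the vertical variable is a
supremum and is taken last. They build a restriction theory
on~$\R\times\HH^d$, modelled on the work of M\"uller~\cite{Mu}. For~$p>2$ they
compute the inverse Fourier transform of a surface measure and run
a~$TT^*$ argument, using interpolated bounds for twisted convolutions.
For~$p=2$ they give a second argument, based on an estimate
from~\cite{Mu} for integrals of products of Laguerre functions. Frequency
localization and scaling complete the proof.

Barilari and Flynn~\cite{BF} removed the radial assumption
when~$2<p\leq q<\infty$, and also treated $H$-type groups. They use restriction
for operator-valued measures, $L^{p'}$--$L^p$ bounds for spectral projectors,
and a multiplier theorem to add up the dyadic pieces. On~$\HH^d$ their result
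excludes~$p=2$, and it requires a Besov norm when~$q=\infty$. Related
estimates for Grushin operators are proved in~\cite{BL,GMS}.

The aim of this paper is to derive the estimates of~\cite{BBG} without any of
this machinery. Besides calculus and the inequalities of H\"older and
Minkowski, we only take for granted Plancherel's theorem, the Hermite basis,
and the Sobolev embedding on the real line.

\subsection{The Heisenberg group}
For~$Y=(y,\eta)\in\R^d\times\R^d$ set~$JY=(\eta,-y)$. The group~$\HH^d$
is~$\R^{2d}\times\R$ with the law
$(Y,s)\cdot(Y',s')=(Y+Y',s+s'+2JY\cdot Y')$ and the Lebesgue measure. Its
homogeneous dimension is~$Q=2d+2$. The horizontal gradient and the
sublaplacian are
$$
\nabla_\HH=\nabla_Y+2JY\,\partial_s\,,\qquad
\Delta_\HH=\nabla_\HH\cdot\nabla_\HH\,.
$$
For~$\sigma\geq0$ we write
$\|g\|_{\dot H^\sigma}=\|(-\Delta_\HH)^{\sigma/2}g\|_{L^2}$, and~$H^\sigma$ is
the space with norm~$\|g\|_{L^2}+\|g\|_{\dot H^\sigma}$. We study the Cauchy
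problems
$$
(S_\HH)\ \begin{cases} i\partial_tu-\Delta_\HH u=f\\ u_{|t=0}=u_0\,,\end{cases}
\qquad\qquad
(W_\HH)\ \begin{cases} \partial_t^2u-\Delta_\HH u=f\\
(u,\partial_tu)_{|t=0}=(u_0,u_1)\,.\end{cases}
$$
In a mixed norm such as~$L^\infty_sL^q_tL^p_Y$, the rightmost norm is taken
first.

\subsection{Statements of the results}

\begin{theorem}\label{thS}
Let~$2\leq p\leq q\leq\infty$ with~$(p,q)\neq(\infty,\infty)$, and let
$\sigma=\frac Q2-\frac2q-\frac{2d}p$. For all~$u_0\in H^\sigma$
and~$f\in L^1(\R,H^\sigma)$, the solution of~$(S_\HH)$ satisfies
$$
\|u\|_{L^\infty_sL^q_tL^p_Y}\leq
C\big(\|u_0\|_{\dot H^\sigma}+\|f\|_{L^1(\R,\dot H^\sigma)}\big)\,,
$$
where~$C$ depends only on~$d$, $p$ and~$q$.
\end{theorem}

\begin{theorem}\label{thW}
Let~$2\leq p\leq q\leq\infty$ with~$(p,q)\neq(\infty,\infty)$, and assume that
$\sigma=\frac Q2-\frac1q-\frac{2d}p$ is at least~$1$. For
all~$u_0\in H^\sigma$, $u_1\in H^{\sigma-1}$ and~$f\in L^1(\R,H^{\sigma-1})$,
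the solution of~$(W_\HH)$ satisfies
$$
\|u\|_{L^\infty_sL^q_tL^p_Y}\leq
C\big(\|u_0\|_{\dot H^\sigma}+\|u_1\|_{\dot H^{\sigma-1}}
+\|f\|_{L^1(\R,\dot H^{\sigma-1})}\big)\,.
$$
\end{theorem}

\begin{remark}
Let us compare these statements with Theorems~1 and~2 of~\cite{BBG}.
\begin{itemize}
\item In Theorem~\ref{thS} the admissibility condition~$\sigma\geq0$ holds
automatically. So the ranges of exponents are those of~\cite{BBG}, apart from
the pair~$(\infty,\infty)$.
\item That pair has to be removed, as noted in~\cite{BF},
because~$H^{Q/2}$ does not embed in~$L^\infty$. Appendix~\ref{appinfty} gives
a radial counterexample and proves the correct substitute.
\item The data need not be radial. For general data, the case~$p=2$, and the
case~$q=\infty$ with Sobolev norms, are not covered by~\cite{BBG}
or~\cite{BF}. The former includes the only estimate without loss of
derivatives, namely $\|u\|_{L^\infty_sL^2_tL^2_Y}\leq C\|u_0\|_{L^2}$ for free
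solutions of~$(S_\HH)$.
\end{itemize}
\end{remark}

Our strategy is to freeze both~$s$ and the energy. As in~\cite{Mu}, we write
the data as a superposition of generalized eigenfunctions of~$-\Delta_\HH$. We
bound each of them in~$L^\infty_Y$ by the Cauchy--Schwarz inequality, and
in~$L^2_Y$ by almost orthogonality. H\"older's inequality then gives every~$p$,
and the Sobolev embedding in time gives every finite~$q$. No frequency cut-off
is made, so there are no dyadic pieces to add up. When~$q=\infty$ time plays no
role, and the estimate is a trace inequality.

The new ingredient is the almost orthogonality, Lemma~\ref{lemorth}. Its proof
adapts an idea of Howe, who bounds matrix coefficients of rotation-invariant
vectors for~$\mathrm{SL}(2,\R)$ by cutting the plane into sectors
(see~\cite[Chapter~V]{HT}).

\subsection{Layout}
Section~\ref{secEucl} contains the Euclidean lemma which handles the time
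variable, and Section~\ref{secFourier} diagonalizes the sublaplacian. The
estimate at fixed energy is proved in Section~\ref{secfixed}, and
Theorems~\ref{thS} and~\ref{thW} in Section~\ref{secproof}. The two appendices
concern the pairs~$(2,\infty)$ and~$(\infty,\infty)$. The sign~$\lesssim$ hides
a constant depending only on~$d$ and on the exponents involved.

\section{From fixed energy to space-time norms in the Euclidean space}
\label{secEucl}

The use of Plancherel's theorem in the time variable is classical in the
theory of smoothing estimates~\cite{Ka,KPV}. We need it in the following form.

\begin{lemma}\label{lemtime}
Let~$2\leq p\leq q<\infty$ and~$\nu>0$. Let~$v_\alpha(Y)$ be a smooth function
of~$(\alpha,Y)\in(0,\infty)\times\R^{2d}$ which vanishes for~$\alpha$ outside a
compact subset of~$(0,\infty)$. Then
$$
\Big\|\int_0^\infty e^{it\alpha^\nu}v_\alpha\,d\alpha\Big\|_{L^q_tL^p_Y}^2
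\lesssim\int_0^\infty\alpha^{1-\frac{2\nu}q}\|v_\alpha\|_{L^p}^2\,d\alpha\,.
$$
\end{lemma}

\begin{proof}
Call~$u(t,Y)$ the integral on the left. Up to a constant, its Fourier transform
in~$t$ equals~$v_\alpha(Y)\frac{d\alpha}{d\tau}$ at~$\tau=\alpha^\nu$, and it
vanishes for~$\tau\leq0$. The Sobolev embedding
$\dot H^{\frac12-\frac1q}(\R)\hookrightarrow L^q(\R)$ gives, for each~$Y$,
$$
\|u(\cdot,Y)\|_{L^q_t}^2\lesssim
\int_0^\infty\tau^{1-\frac2q}\Big|v_\alpha(Y)\frac{d\alpha}{d\tau}\Big|^2d\tau
=\frac1\nu\int_0^\infty\alpha^{1-\frac{2\nu}q}|v_\alpha(Y)|^2\,d\alpha\,.
$$
Taking the~$L^{p/2}_Y$ norm and moving it inside the last integral, we get the
desired bound for~$\|u\|^2_{L^p_YL^q_t}$. Finally
$\|u\|_{L^q_tL^p_Y}\leq\|u\|_{L^p_YL^q_t}$ by Minkowski's inequality,
since~$p\leq q$.
\end{proof}

\section{Fourier analysis on \texorpdfstring{$\HH^d$}{the Heisenberg group}}
\label{secFourier}

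The content of this section is standard (see~\cite{Fo,Mu}); we include the
short verifications.

\subsection{The twisted Laplacian}
For~$\lambda\neq0$ we have
$-\Delta_\HH(e^{is\lambda}\phi(Y))=e^{is\lambda}L_\lambda\phi(Y)$, where
\begin{equation}\label{defL}
L_\lambda=-(\nabla_Y+2i\lambda JY)^2
=-\Delta_Y-4i\lambda\,JY\cdot\nabla_Y+4\lambda^2|Y|^2\,.
\end{equation}
For a function~$K(x,x')$ on~$\R^d\times\R^d$, set
\begin{equation}\label{defT}
T_\lambda K(y,\eta)=\Big(\frac{2|\lambda|}\pi\Big)^{\frac d2}
\int_{\R^d}e^{2i\lambda\eta\cdot z}K(z+y,z-y)\,dz\,.
\end{equation}
This is a linear change of variables followed by a partial Fourier transform,
normalized so as to be unitary on~$L^2(\R^{2d})$. Differentiating under the
integral and integrating by parts, we find
$$
(\nabla_y+2i\lambda\eta)T_\lambda K=-2T_\lambda(\nabla_{x'}K)\,,\qquad
(\nabla_\eta-2i\lambda y)T_\lambda K=2i\lambda T_\lambda(x'K)\,,
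$$
so that~$L_\lambda T_\lambda=4T_\lambda(-\Delta_{x'}+\lambda^2|x'|^2)$.

Let~$(H_m)_{m\in\N^d}$ be the Hermite orthonormal basis of~$L^2(\R^d)$. The
function $H_{m,\lambda}(x)=|\lambda|^{d/4}H_m(|\lambda|^{1/2}x)$ is an
eigenfunction of~$-\Delta+\lambda^2|x|^2$ with
eigenvalue~$(2|m|+d)|\lambda|$. Hence the Schwartz functions
$e^\lambda_{n,m}=T_\lambda(H_{n,\lambda}\otimes H_{m,\lambda})$ form an
orthonormal basis of~$L^2(\R^{2d})$, and
$$
L_\lambda e^\lambda_{n,m}=N_{|m|}|\lambda|\,e^\lambda_{n,m}\,,
\qquad\text{where}\quad N_\ell=4(2\ell+d)\,.
$$
Let~$E_{\ell,\lambda}$ be the space of finite linear combinations of
the~$e^\lambda_{n,m}$ with~$|m|=\ell$. Any~$\phi\in E_{\ell,\lambda}$ can be
written~$\sum_{|m|=\ell}T_\lambda(F_m\otimes H_{m,\lambda})$, with
$\sum\|F_m\|_{L^2}^2=\|\phi\|_{L^2}^2$. This sum has at
most~$(\ell+1)^{d-1}$ terms. The Cauchy--Schwarz inequality, applied
in~\eqref{defT} and then in~$m$, yields
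\begin{equation}\label{sup}
\|\phi\|_{L^\infty}\leq|\lambda|^{\frac d2}\sum_{|m|=\ell}\|F_m\|_{L^2}
\leq|\lambda|^{\frac d2}N_\ell^{\frac{d-1}2}\|\phi\|_{L^2}\,.
\end{equation}

\subsection{Decomposition according to the energy}
By Plancherel's theorem in~$s$, the formula
$$
g(Y,s)=\sum_{\ell\in\N}\int_\R e^{is\lambda}g_{\ell,\lambda}(Y)\,d\lambda\,,
\qquad
g_{\ell,\lambda}=\sum_{n\in\N^d}\sum_{|m|=\ell}c_{n,m}(\lambda)\,e^\lambda_{n,m}\,,
$$
defines an isomorphism~$c\mapsto g$ from~$L^2(\N^{2d}\times\R)$
onto~$L^2(\HH^d)$, with~$\|g\|_{L^2}^2=2\pi\|c\|_{L^2}^2$. Under this map
$-\Delta_\HH$ corresponds to multiplication by~$N_{|m|}|\lambda|$.

Let~$\cD\subset\cS(\HH^d)$ consist of those~$g$ for which all the~$c_{n,m}$
belong to~$C_c^\infty(\R\setminus\{0\})$ and only finitely many are nonzero.
This space is dense in every~$H^\sigma$, and it is stable
under~$F(-\Delta_\HH)$ whenever~$F$ is smooth on~$(0,\infty)$. For~$g\in\cD$
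and~$\alpha>0$, set
\begin{equation}\label{defga}
g_\alpha(Y,s)=\sum_{\pm}\sum_{\ell\in\N}\frac{e^{\pm is\alpha/N_\ell}}{N_\ell}\,
g_{\ell,\pm\alpha/N_\ell}(Y)\,,\qquad
A(\alpha)^2=\sum_\pm\sum_{\ell\in\N}\frac{\|g_{\ell,\pm\alpha/N_\ell}\|_{L^2}^2}{N_\ell}\,.
\end{equation}
The change of variable~$\lambda=\pm\alpha/N_\ell$ in the~$\ell$-th term gives
\begin{equation}\label{spectral}
F(-\Delta_\HH)g=\int_0^\infty F(\alpha)\,g_\alpha\,d\alpha\,,\qquad
\|g\|_{\dot H^\sigma}^2=2\pi\int_0^\infty\alpha^\sigma A(\alpha)^2\,d\alpha\,.
\end{equation}

\section{An estimate at fixed energy}\label{secfixed}

\subsection{Almost orthogonality of eigenfunctions}
For fixed~$s$, the terms of~$g_\alpha$ are eigenfunctions of different
operators~$L_\lambda$, so they need not be orthogonal. The next lemma makes up
for this.

\begin{lemma}\label{lemorth}
Let~$\lambda\mu>0$, and let~$\phi,\psi\in\cS(\R^{2d})$ be eigenfunctions
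of~$L_\lambda$ and~$L_\mu$ respectively. Then, whatever the eigenvalues,
$$
|(\phi|\psi)_{L^2}|\leq
2\min\Big(\frac\lambda\mu,\frac\mu\lambda\Big)^{\frac18}
\|\phi\|_{L^2}\|\psi\|_{L^2}\,.
$$
\end{lemma}

\begin{proof}
Assume that~$\|\phi\|_{L^2}=\|\psi\|_{L^2}=1$, and
put~$\kappa=2\sqrt{\lambda\mu}/|\lambda+\mu|$. With~$Y_\pm=Y\pm Z/2$, the
Wigner function of~$\phi$ is
$$
W_\phi(Y,\zeta)=(2\pi)^{-d}\int_{\R^{2d}}e^{-iZ\cdot\zeta}\,
\phi(Y_+)\overline{\phi(Y_-)}\,dZ\,.
$$
Plancherel's theorem in~$Z$ gives Moyal's identity
\begin{equation}\label{moyal}
|(\phi|\psi)_{L^2}|^2=\int_{\R^{4d}}W_\phi\overline{W_\psi}\,dY\,d\zeta\,,
\qquad \|W_\phi\|_{L^2}=\|W_\psi\|_{L^2}=1\,.
\end{equation}

We first check the familiar fact that~$W_\phi$ is constant along the classical
trajectories of~$L_\lambda$. As the eigenvalue is real, \eqref{defL} gives
\begin{align*}
0&=(L_\lambda\phi)(Y_+)\overline{\phi(Y_-)}
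-\phi(Y_+)\overline{(L_\lambda\phi)(Y_-)}\\
&=\big(-2\nabla_Y\cdot\nabla_Z-4i\lambda(JY\cdot\nabla_Y+JZ\cdot\nabla_Z)
+8\lambda^2\,Y\cdot Z\big)\big[\phi(Y_+)\overline{\phi(Y_-)}\big]\,.
\end{align*}
After a Fourier transform in~$Z$ and a division by~$-2i$, this reads
$$
\big(P_\lambda\cdot\nabla_Y+2\lambda\,JP_\lambda\cdot\nabla_\zeta\big)W_\phi=0\,,
\qquad\text{where}\quad P_\lambda=\zeta+2\lambda JY\,.
$$
So~$W_\phi$ is invariant under the flow~$\Phi_\tau$ of the linear system
$\dot Y=P_\lambda$, $\dot\zeta=2\lambda JP_\lambda$. This flow preserves the
Lebesgue measure, since~$J$ has trace zero.

Let~$P_\mu=\zeta+2\mu JY$. Along~$\Phi_\tau$ we have
$$
\dot P_\lambda=4\lambda JP_\lambda\,,\qquad
\dot P_\mu=2(\lambda+\mu)JP_\lambda=\frac{\lambda+\mu}{2\lambda}\,\dot P_\lambda\,.
$$
Thus, outside the null set~$\{P_\lambda=0\}$, the vector~$P_\lambda$ rotates
uniformly about the origin with period~$\tau_0=\pi/(2|\lambda|)$.
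Meanwhile~$P_\mu$ moves uniformly, with the same period, on a circle of
radius~$R=\frac{\lambda+\mu}{2\lambda}|P_\lambda|$. The trajectory lies in
$$
\Omega=\big\{(Y,\zeta)\,:\,|\lambda|\,|P_\mu|^2\leq|\mu|\,|P_\lambda|^2\big\}
$$
exactly when~$|P_\mu|\leq\kappa R$.

Now a ball of radius~$\kappa R$ contains at most a proportion~$\kappa$ of a
circle of radius~$R$. Indeed, two points of the circle at
angle~$\theta\in[0,\pi]$ are at distance~$2R\sin(\theta/2)\geq2R\theta/\pi$,
so~$\theta\leq\pi\kappa$ if both are in the ball. By invariance,
$$
\int_\Omega|W_\phi|^2=\int_{\R^{4d}}|W_\phi|^2\,
\Big(\frac1{\tau_0}\int_0^{\tau_0}\mathbf 1_\Omega\circ\Phi_\tau\,d\tau\Big)
\leq\kappa\,.
$$
Exchanging~$\lambda$ and~$\mu$ reverses the inequality defining~$\Omega$ and
leaves~$\kappa$ unchanged, so likewise~$\int_{\Omega^c}|W_\psi|^2\leq\kappa$.
We split the integral in~\eqref{moyal} over~$\Omega$ and~$\Omega^c$, and apply
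the Cauchy--Schwarz inequality to each part. This
gives~$|(\phi|\psi)_{L^2}|^2\leq2\sqrt\kappa$, and the lemma follows
because~$\kappa\leq2\min(\lambda/\mu,\mu/\lambda)^{1/2}$.
\end{proof}

\subsection{The extension estimate}
We shall sum by Schur's test. For~$\delta>0$ let
$$
k_\delta(\alpha,\beta)=\frac1{\sqrt{\alpha\beta}}
\min\Big(\frac\alpha\beta,\frac\beta\alpha\Big)^\delta\,.
$$
Then, for every nonnegative sequence~$(a_\ell)$ and nonnegative function~$h$,
\begin{equation}\label{schur}
\sum_{\ell,j}k_\delta(N_\ell,N_j)\,a_\ell a_j\lesssim\sum_\ell a_\ell^2\,,\qquad
\int_0^\infty\!\!\int_0^\infty k_\delta(\alpha,\beta)h(\alpha)h(\beta)\,d\alpha\,d\beta
\lesssim\int_0^\infty h^2\,.
\end{equation}
Indeed, since~$2xy/\sqrt{\alpha\beta}\leq x^2/\beta+y^2/\alpha$, it is enough
to bound, uniformly in~$\alpha$, the sum over~$\beta=N_j$ and the integral
in~$\beta$ of~$\beta^{-1}\min(\alpha/\beta,\beta/\alpha)^\delta$. In both
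cases the range~$2^r\alpha\leq\beta<2^{r+1}\alpha$, $r\in\mathbb Z$,
contributes~$O(2^{-\delta|r|})$.

\begin{theorem}\label{thfixed}
For all~$g\in\cD$, $\alpha>0$, $s\in\R$ and~$2\leq p\leq\infty$, with the
notation~\eqref{defga},
$$
\|g_\alpha(\cdot,s)\|_{L^p(\R^{2d})}\lesssim\alpha^{\frac d2-\frac dp}A(\alpha)\,.
$$
\end{theorem}

\begin{proof}
We may treat the two signs in~\eqref{defga} separately. Each of them
contributes a finite sum~$v=\sum_\ell N_\ell^{-1}\phi_\ell$
with~$\phi_\ell\in E_{\ell,\pm\alpha/N_\ell}$, where the
numbers~$a_\ell=N_\ell^{-1/2}\|\phi_\ell\|_{L^2}$
satisfy~$\sum a_\ell^2\leq A(\alpha)^2$. By Lemma~\ref{lemorth}
and~\eqref{schur},
$$
\|v\|_{L^2}^2\leq2\sum_{\ell,j}k_{1/8}(N_\ell,N_j)\,a_\ell a_j\lesssim A(\alpha)^2\,.
$$
By~\eqref{sup} we have~$\|\phi_\ell\|_{L^\infty}\leq\alpha^{d/2}a_\ell$. Since
$\sum N_\ell^{-2}$ converges,
$$
\|v\|_{L^\infty}\leq\alpha^{\frac d2}\sum_\ell N_\ell^{-1}a_\ell
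\lesssim\alpha^{\frac d2}A(\alpha)\,.
$$
We conclude by the
inequality~$\|v\|_{L^p}\leq\|v\|_{L^2}^{2/p}\|v\|_{L^\infty}^{1-2/p}$.
\end{proof}

\begin{remark}
In the dual form of M\"uller's restriction theorem~\cite{Mu}, the supremum
in~$s$ is taken before the norm in~$Y$. Theorem~\ref{thfixed} does not assert
such a bound, and the Strichartz estimates do not need it.
\end{remark}

\section{Proof of the Strichartz estimates}\label{secproof}

We fix~$2\leq p\leq q\leq\infty$ with~$p<\infty$, and
write~$X=L^\infty_sL^q_tL^p_Y$. The norm of~$X$ is invariant under translation
and reflection in time.

\subsection{The free evolution}
Let~$U_\nu(t)=e^{it(-\Delta_\HH)^\nu}$, with~$\nu=1$ or~$\nu=1/2$.

\begin{proposition}\label{propfree}
Let~$\sigma=\frac Q2-\frac{2\nu}q-\frac{2d}p$. Then
$\|U_\nu(t)g\|_X\lesssim\|g\|_{\dot H^\sigma}$ for all~$g\in H^\sigma$.
\end{proposition}

\begin{proof}
It suffices to consider~$g\in\cD$. Indeed, if~$g^j\in\cD$ tends to~$g$
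in~$H^\sigma$, then~$U_\nu(t)g^j$ is a Cauchy sequence in~$X$ which tends
to~$U_\nu(t)g$ in~$L^\infty_tL^2(\HH^d)$, and the two limits agree
in~$L^1_{\rm loc}$.

Suppose that~$q<\infty$, and fix~$s$. By~\eqref{spectral},
Lemma~\ref{lemtime} and Theorem~\ref{thfixed},
$$
\big\|(U_\nu(t)g)(Y,s)\big\|_{L^q_tL^p_Y}^2
\lesssim\int_0^\infty\alpha^{1-\frac{2\nu}q}\|g_\alpha(\cdot,s)\|_{L^p}^2\,d\alpha
\lesssim\int_0^\infty\alpha^{\sigma}A(\alpha)^2\,d\alpha
\lesssim\|g\|_{\dot H^\sigma}^2\,,
$$
which is the result.

Suppose now that~$q=\infty$, so that~$\sigma=d+1-2d/p$. As~$U_\nu(t)$
preserves~$\cD$ and the~$\dot H^\sigma$ norm, we only have to show
that~$\|g(\cdot,s)\|_{L^p}\lesssim\|g\|_{\dot H^\sigma}$ for each~$s$.
For~$p=2$ this is one integration by parts, carried out in
Lemma~\ref{lemtrace}. For~$p>2$, choose~$\delta>0$ so small that the
numbers~$1/p_\pm=1/p\pm\delta/d$ lie in~$[0,1/2]$. At fixed~$s$, H\"older's
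inequality and Theorem~\ref{thfixed} give, for~$\alpha\leq\beta$,
$$
\|g_\alpha g_\beta\|_{L^{p/2}_Y}\leq\|g_\alpha\|_{L^{p_-}_Y}\|g_\beta\|_{L^{p_+}_Y}
\lesssim k_\delta(\alpha,\beta)\,\alpha^{\frac\sigma2}A(\alpha)\,
\beta^{\frac\sigma2}A(\beta)\,.
$$
The first and last terms are symmetric in~$\alpha$ and~$\beta$. Hence,
by~\eqref{spectral} and~\eqref{schur},
\[
\|g(\cdot,s)\|_{L^p}^2=\|g^2\|_{L^{p/2}_Y}
\leq\int_0^\infty\!\!\int_0^\infty\|g_\alpha g_\beta\|_{L^{p/2}_Y}\,d\alpha\,d\beta
\lesssim\|g\|_{\dot H^\sigma}^2\,.\qedhere
\]
\end{proof}

\subsection{The Schr\"odinger equation}
The solution of~$(S_\HH)$ is
$$
u(t)=U_1(t)u_0-i\int_0^tU_1(t-t')f(t')\,dt'\,.
$$
The last term is bounded pointwise by~$\int_\R|U_1(t-t')f(t')|\,dt'$. By
Minkowski's inequality and Proposition~\ref{propfree},
$$
\|u\|_X\leq\|U_1(t)u_0\|_X+\int_\R\|U_1(t-t')f(t')\|_X\,dt'
\lesssim\|u_0\|_{\dot H^\sigma}+\int_\R\|f(t')\|_{\dot H^\sigma}\,dt'\,.
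$$
Theorem~\ref{thS} is proved.\qed

\subsection{The wave equation}
Let~$D=(-\Delta_\HH)^{1/2}$ and~$S(t)=D^{-1}\sin(tD)$. The solution
of~$(W_\HH)$ is
$$
u(t)=\cos(tD)u_0+S(t)u_1+\int_0^tS(t-t')f(t')\,dt'\,.
$$
Both~$\cos(tD)$ and~$\sin(tD)$ are linear combinations of~$U_{1/2}(t)$
and~$U_{1/2}(-t)$. For~$g\in\cD$, Proposition~\ref{propfree} applied to~$g$ and
to~$D^{-1}g$ therefore gives
$$
\|\cos(tD)g\|_X\lesssim\|g\|_{\dot H^\sigma}\,,\qquad
\|S(t)g\|_X\lesssim\|g\|_{\dot H^{\sigma-1}}\,.
$$
Since~$\sigma\geq1$ and~$\|S(t)\|_{L^2\to L^2}\leq|t|$, these bounds extend by
density to~$H^\sigma$ and~$H^{\sigma-1}$ respectively. Minkowski's inequality
handles the source term as above, and Theorem~\ref{thW} follows.\qed

\appendix

\section{Proof of a trace inequality}

The following lemma was used only for the pair~$(2,\infty)$. Finer trace
theorems on~$\HH^d$ can be found in~\cite{BCX}. The vector field below is a
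modification of the one behind the Hardy inequality of Garofalo and
Lanconelli~\cite{GL}.

\begin{lemma}\label{lemtrace}
For all~$g\in\cS(\HH^d)$ and~$s_0\in\R$,
$$
\|g(\cdot,s_0)\|_{L^2(\R^{2d})}^2\leq2\|\nabla_\HH g\|_{L^2(\HH^d)}^2
=2\|g\|_{\dot H^1}^2\,.
$$
\end{lemma}

\begin{proof}
By translation we may take~$s_0=0$. With~$\rho=|Y|^2$, let
$$
a=\frac\rho{\rho^2+s^2}\,,\qquad b=\frac{s+\rho/2}{\rho^2+s^2}\,,
$$
and consider the vector field
$$
V=(aY+bJY)\cdot\nabla_\HH=(aY+bJY)\cdot\nabla_Y+2\rho b\,\partial_s\,.
$$
Its vertical component equals~$1$ on~$\{s=0\}$. Moreover
$|aY+bJY|^2=\rho(a^2+b^2)\leq2a$, and
$$
\dive V=2d\,a+2\rho(\partial_\rho a+\partial_sb)
=a\Big(2d-\frac{2\rho s}{\rho^2+s^2}\Big)\geq a\,.
$$
The divergence theorem then gives
$$
\int_{\R^{2d}}|g(Y,0)|^2dY=-\int_{s>0}\dive(|g|^2V)
\leq\int_{s>0}\big(2\sqrt{2a}\,|g|\,|\nabla_\HH g|-a|g|^2\big)
\leq2\int_{s>0}|\nabla_\HH g|^2\,.
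$$
The singularity of~$V$ at the origin does not contribute. To see this,
multiply~$|g|^2$ by~$\chi(Y/\varepsilon,s/\varepsilon^2)$, where~$\chi$ is
smooth, vanishes near the origin and equals~$1$ outside a compact set. The
extra term is~$O(\varepsilon^{-2})$ on a set of measure~$O(\varepsilon^Q)$, so
its integral tends to~$0$ with~$\varepsilon$.
\end{proof}

\section{The case \texorpdfstring{$p=q=\infty$}{of two infinite exponents}}
\label{appinfty}

Here~$\sigma=Q/2=d+1$ for both equations. For~$M>1$ consider the radial
function
$$
u_0(Y,s)=\int_1^Me^{is\lambda}e^{-\lambda|Y|^2}\,\frac{d\lambda}\lambda\,.
$$
The Gaussian~$e^{-\lambda|Y|^2}$ is an eigenfunction of~$L_\lambda$ with
eigenvalue~$4d\lambda$, and the square of its~$L^2$ norm
is~$(\pi/(2\lambda))^d$. Hence
$$
\|u_0\|_{H^{d+1}}^2\lesssim\int_1^M\lambda^{d+1}\lambda^{-d}\lambda^{-2}\,d\lambda
=\log M\,.
$$
When~$f=0$ and~$u_1=0$, the solutions of~$(S_\HH)$ and~$(W_\HH)$ are obtained
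by inserting the factor~$e^{4id\lambda t}$ or~$\cos(2t\sqrt{d\lambda})$ in the
integral defining~$u_0$. They are continuous and equal~$\log M$
at~$(t,Y,s)=0$. Letting~$M\to\infty$, we see that both estimates fail for this
pair, even for radial data.

The correct substitute, stated in~\cite{BF}, follows at once from
Theorem~\ref{thfixed} and the Cauchy--Schwarz inequality: for~$g\in\cD$,
$$
\|U_\nu(t)g\|_{L^\infty(\R\times\HH^d)}
\lesssim\int_0^\infty\alpha^{\frac d2}A(\alpha)\,d\alpha
\lesssim\sum_{j\in\mathbb Z}
\Big(\int_{4^j}^{4^{j+1}}\alpha^{\frac Q2}A(\alpha)^2\,d\alpha\Big)^{\frac12}\,.
$$
By~\eqref{spectral}, the right-hand side is equivalent to the norm of~$g$ in
the Besov space~$\dot B^{Q/2}_{2,1}(\HH^d)$.

\end{document}
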